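\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{Mean Field Limits for Locally Integrable Forces:\\
Bounded Accelerations and the Leapfrog Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{notation}{Notation}

\begin{document}
\maketitle

\begin{abstract}
We derive the Vlasov equation from deterministic point particles whose pair
force is the sum of an integrable and a bounded function. This includes all
forces of size $|x|^{-\alpha}$ with $\alpha<d$, attractive or repulsive. The
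pair force is not smoothed, there is no noise, and the results hold as long as
the Vlasov solution is regular. We treat two dynamics. The first is Newton's law
with the total acceleration of each particle capped at a level independent of
$N$. The second is the leapfrog scheme with neither cap nor softening, for time
steps which tend to zero slowly. In particular, both converge to the
three-dimensional Vlasov--Poisson system on every bounded time interval. The
proofs rest on an exponential law of large numbers for integrable forces. The
unmodified Newtonian dynamics in continuous time is not covered.
\end{abstract}

\section{Introduction}

Let $N$ identical particles in $\R^d$ interact through a pair force
$K:\R^d\to\R^d$, with a coupling constant of order $1/N$. For large $N$ their
distribution in phase space is expected to solve the Vlasov equation
\begin{equation}\label{vlasov}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0\,,\qquad
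E_t=K\ast\rho_t\,,\qquad \rho_t(x)=\int f_t(x,v)\,dv\,.
\end{equation}
The field $E$ is well defined for bounded densities as soon as the singularity
of $K$ is integrable. For the Coulomb and gravitational forces in dimension
three, regular solutions exist for all times \cite{Pfa,Sch,LP91,Horst}.

It is a long-standing problem to derive (\ref{vlasov}) from deterministic point
particles for this whole class of forces, and for as long as the solution stays
regular. For forces of size $|x|^{-\alpha}$ this means all $\alpha<d$. One asks
for \emph{propagation of chaos}: if the particles are independent initially,
then the law of any $j$ of them at time $t$ should converge to $f_t^{\otimes j}$.

For Newton's equations this is known for Lipschitz forces \cite{BH,Dob}, for
$\alpha<1$ \cite{HJ}, for bounded forces \cite{JW} and for locally square
integrable forces \cite{BDJ}. Duerinckx and Jabin treated the planar Coulomb
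force \cite{DJ1}. For short times they also reached $\alpha<9-\sqrt{51}$ in
dimension three and $\alpha<(d+1)/2$ in dimensions $d\ge6$ \cite{DJ2}. Very
recently He and Lin proved the result for the repulsive Coulomb force in
dimension three, on an explicit short interval determined by the initial density
\cite{HL}. The attractive case on the same interval is treated in \cite{Newt}.
None of these results goes beyond $\alpha=(d+1)/2$. Stronger repulsive
singularities can be handled for monokinetic data \cite[Appendix]{Ser}.

Other results modify the dynamics. One may add noise, see for example
\cite{BJS,FW,NN}. Or one may cut off the force at a distance which shrinks with
$N$. For the three-dimensional Coulomb force on arbitrary time intervals the
distances $N^{-1/3+\varepsilon}$ \cite{LaPi}, $N^{-7/18+\varepsilon}$
\cite{Grass} and $N^{-5/12+\varepsilon}$ \cite{FHP} have been reached. The
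classical convergence theory of particle methods for the three-dimensional
Vlasov--Poisson system also works with a smoothed force \cite{GV,Wol}.

In this article we reach the full class of locally integrable forces, on
arbitrary intervals of regularity, for two deterministic dynamics in which every
pair force is evaluated exactly. In the first one, a particle obeys Newton's law
unless its total acceleration would exceed a fixed constant $A$. This constant
need not grow with $N$, and it does not appear in the limit equation. The second
one is the leapfrog scheme, the standard time discretization of $N$-body
simulations, used without any regularization.

We use the relative entropy method, which Jabin and Wang \cite{JW} applied to
Vlasov systems with bounded forces. That method needs an exponential moment of
the force fluctuations under the product law, and for a power law singularity
this moment is infinite. Our observation is that one need not truncate the pair
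force to repair this. It is enough to truncate the \emph{sum} of the forces on
each particle. The resulting exponential moment can be controlled by the $L^1$
norm of the singularity alone (Lemma \ref{mainlem}). In the first dynamics the
truncation is supplied by the cap. In the second it is automatic, because one
kick of size $|y|\gg1$ changes the logarithm of a suitable reference density
only by an amount logarithmic in $|y|$ and $N$.

We now define the objects to be compared.

\begin{defn}\label{assume}
\begin{itemize}
\item[(a)] The force $K:\R^d\to\R^d$ is a Borel function of the form
$K=K_1+K_\infty$, where $K_1$ is integrable and $K_\infty$ is bounded. We put
$\|K\|:=\|K_1\|_1+\sup|K_\infty|$ and
\begin{equation}\label{omega}
\omega_N:=\frac1N+\int\min\Big\{|K_1(x)|,\frac{|K_1(x)|^2}{N}\Big\}\,dx\,.
\end{equation}
We write $z_i=(x_i,v_i)$, $X=(x_1,\dots,x_N)$ and $Z=(z_1,\dots,z_N)$, where
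$N\ge2$. The force on particle $i$ is
$$F_i(X):=\frac1{N-1}\sum_{j\ne i}K(x_i-x_j)\,.$$

\item[(b)] For $A>0$ let $\chi_A(u):=u$ if $|u|\le A$, and
$\chi_A(u):=Au/|u|$ otherwise. The \emph{capped dynamics} is
\begin{equation}\label{capped}
\dot x_i=v_i\,,\qquad \dot v_i=\chi_A\big(F_i(X)\big)\,.
\end{equation}

\item[(c)] The \emph{leapfrog scheme} with time step $h>0$ is
\begin{equation}\label{leap}
x_i^{k+\frac12}=x_i^k+\tfrac h2v_i^k\,,\quad
v_i^{k+1}=v_i^k+hF_i(X^{k+\frac12})\,,\quad
x_i^{k+1}=x_i^{k+\frac12}+\tfrac h2v_i^{k+1}\,.
\end{equation}

\item[(d)] Given a solution of (\ref{vlasov}), the \emph{mean field trajectory}
$\bar z_i=(\bar x_i,\bar v_i)$ solves $\dot{\bar x}_i=\bar v_i$,
$\dot{\bar v}_i=E_t(\bar x_i)$ with $\bar z_i(0)=z_i(0)$.
\end{itemize}
\end{defn}

\begin{rmk}\label{rates}
By dominated convergence $\omega_N\to0$ for every such $K$. If $K_1\in L^p$ with
$1<p\le2$, then $\omega_N=O(N^{1-p})$. If $|K(x)|\le C|x|^{-\alpha}$ with
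$d/2<\alpha<d$, we let $K_1$ be the restriction of $K$ to the unit ball.
Splitting (\ref{omega}) at $|x|=N^{-1/\alpha}$ then gives
$\omega_N=O(N^{1-d/\alpha})$. No sign, symmetry or gradient structure of $K$ is
assumed.
\end{rmk}

\begin{rmk}\label{limits}
Neither dynamics is the exact Newtonian flow. The cap preserves phase space
volume but not the Hamiltonian structure. For a power law, it changes an isolated
encounter of two particles below a distance of order $(AN)^{-1/\alpha}$. This is
much smaller than the typical distance $N^{-1/d}$ between neighbours, and is of
order $N^{-1/2}$ for the three-dimensional Coulomb force. For the leapfrog
scheme we cannot let $h\to0$ at fixed $N$. Thus we do not prove the mean field
limit for Newton's equations themselves beyond the cases listed above.
Remark \ref{newton} identifies a quantity whose control would suffice for that.
\end{rmk}

\begin{notation}
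For probability densities $P,Q$ the relative entropy is
$H(P|Q):=\int P\log(P/Q)$. We denote by $P^{(j)}$ the marginal of the first $j$
particles, and we write $\langle z\rangle:=(1+|z|^2)^{1/2}$. Solutions of
(\ref{vlasov}) are always nonnegative and of mass one.
\end{notation}

Two standard facts will be used. If $H(P|Q)$ and $\EE_Q\,e^Y$ are finite, then
the positive part of $Y$ is $P$-integrable and
\begin{equation}\label{gibbs}
\EE_P\,Y\le H(P|Q)+\log\EE_Q\,e^{Y}\,.
\end{equation}
If $P$ is symmetric in the $N$ particles, then superadditivity of the relative
entropy and Pinsker's inequality give
\begin{equation}\label{pinsker}
\|P^{(j)}-g^{\otimes j}\|_1^2\le\frac{4j}{N}\,H(P|g^{\otimes N})\,.
\end{equation}

Our first result concerns the capped dynamics. The Lipschitz assumption on $K$
serves only to define the flow and enters no estimate.

\begin{thm}\label{theo1}
Let $d\ge2$, and let $K$ be as in Definition \ref{assume} and locally Lipschitz
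away from the origin. Let $T>0$, and let $f$ be a $C^1$ solution of
(\ref{vlasov}) on $[0,T]$ such that, for some $L\ge1$,
\begin{equation}\label{cond}
0<f_t(z)\le Le^{-|z|/L}\,,\qquad |\nabla_v\log f_t(z)|\le L(1+|z|)\,,\qquad
\|\nabla E_t\|_\infty\le L\,.
\end{equation}
Then there is a constant $C$, depending only on $d$, $T$, $L$ and $\|K\|$, such
that the following holds for all $N\ge2$ and all $A\ge1+\sup_t\|E_t\|_\infty$.
\begin{itemize}
\item[(a)] Let $P_0$ be a probability density on $\R^{2dN}$ with finite first
moment, and let $P_t$ be its evolution under (\ref{capped}). Then for $t\le T$
\begin{equation}\label{maineq}
H(P_t|f_t^{\otimes N})\le e^{CAt}\big(H(P_0|f_0^{\otimes N})+N\omega_N\big)\,.
\end{equation}
\item[(b)] Let $P_0=f_0^{\otimes N}$, and let $\tau_i$ be the total time in
$[0,T]$ during which $|F_i|>A$. Then for all $s\ge0$
\begin{equation}\label{maineq2}
\PP\Big(\frac1N\sum_{i=1}^N\Big[\sup_{t\le T}|z_i(t)-\bar z_i(t)|^2+\tau_i\Big]
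>e^{CA}(\omega_N+s)\Big)\le e^{-Ns}\,.
\end{equation}
\end{itemize}
\end{thm}

So a typical particle follows its mean field trajectory, and it obeys Newton's
law exactly outside a set of times of length $O(\omega_N)$. If $\omega_N$ decays
like a power of $N$, the cap may also be raised to a small multiple of $\log N$.

In discrete time no cap is needed.

\begin{thm}\label{theo2}
Let $d\ge1$ and let $K$ be as in Definition \ref{assume}. Let $T>0$, and let $f$
be a smooth, compactly supported solution of (\ref{vlasov}) on $[0,T]$. Let $P_k$
be the law of $Z^k$ under (\ref{leap}), with $h=T/n$ and $P_0=f_0^{\otimes N}$.
Then there are constants $C$ and $n_0$ such that, whenever $n\ge n_0$,
$\omega_N\le1/3$ and $j\le N$,
\begin{equation}\label{maineq3}
\max_{0\le k\le n}\|P_k^{(j)}-f_{kh}^{\otimes j}\|_1
\le Cj\Big(h^2+\big(C\log(1/\omega_N)\big)^{n/2}\,\omega_N^{1/2}\Big)\,.
\end{equation}
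\end{thm}

For fixed $j$ the right-hand side tends to zero if $N,n\to\infty$ with
$3n\log\log(1/\omega_N)\le\log(1/\omega_N)$. For the physical forces both
theorems apply on every time interval, with no smallness condition.

\begin{cor}\label{cor1}
Let $d=3$, $K(x)=\pm x/|x|^3$ and $P_0=f_0^{\otimes N}$. Let $T>0$ be arbitrary.
\begin{itemize}
\item[(a)] Let $f_0$ be $C^1$, with $0<f_0(z)\le L_0e^{-|z|/L_0}$ and
$|\nabla\log f_0(z)|\le L_0(1+|z|)$ for some $L_0$. Then for every sufficiently
large fixed $A$ there is a constant $C$ such that the capped dynamics satisfies
$$\sup_{t\le T}\|P_t^{(j)}-f_t^{\otimes j}\|_1\le C\sqrt j\,N^{-1/4}\,.$$
\item[(b)] Let $f_0\in C_c^\infty(\R^6)$. Then there are constants $C$ and $n_0$
such that, for large $N$ and $n_0\le n\le\log N/(5\log\log N)$, the leapfrog
scheme with $h=T/n$ satisfies
$$\max_{0\le k\le n}\|P_k^{(j)}-f_{kh}^{\otimes j}\|_1\le Cjh^2\,.$$
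\end{itemize}
\end{cor}

\section{Proof of Theorem \ref{theo1}}\label{s2}

\begin{notation}
The letter $C$ stands for constants which may change from line to line. They do
not depend on $N$, on $A$, on the time step or on the initial law.
\end{notation}

We measure fluctuations of the force with a convex function which is quadratic
near zero and grows linearly.

\begin{defn}
For $u\in\R^d$ let $\phi(u):=|u|^2/2$ if $|u|\le1$, and $\phi(u):=|u|-1/2$
otherwise.
\end{defn}

This is Huber's function. Its gradient $\chi_1$ is $1$-Lipschitz and bounded by
one. Hence
\begin{gather}
\tfrac12\min\{|u|,|u|^2\}\le\phi(u)\le\min\{|u|,\tfrac12|u|^2\}\,,\qquad
|\nabla\phi(u)|^2=\min\{1,|u|^2\}\le2\phi(u)\,,\label{phi1}\\
\phi(u+w)-\phi(u)-\nabla\phi(u)\cdot w\le\min\{\tfrac12|w|^2,2|w|\}
\le4\phi(w)\,.\label{phi2}
\end{gather}
Since $\phi$ is convex and $\phi(u)/|u|^2$ is nonincreasing in $|u|$, we also have
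\begin{equation}\label{phi3}
\phi(tu)\le\max\{t,t^2\}\,\phi(u)\quad(t\ge0)\,,\qquad
\phi(u+w)\le2\phi(u)+2\phi(w)\,.
\end{equation}

Both theorems follow from the next estimate, which involves no dynamics.

\begin{lem}\label{mainlem}
Let $g$ be a positive probability density on $\R^{2d}$ with spatial marginal
$\sigma$, and let $a:\R^d\to[0,\infty)$. Assume that
$\|\sigma\|_\infty,\|a\|_1,\|a\|_\infty\le M$ for some $M\ge1$, and put
$$U_i(X):=F_i(X)-K\ast\sigma(x_i)\,.$$
There are $\varepsilon\in(0,1)$ and $C$, depending only on $M$ and $\|K\|$, with
the following property. Let $\ell_1,\dots,\ell_N:\R^{dN}\times\R^d\to\R$ be
measurable functions such that for almost every $X$
\begin{equation}\label{ell}
\int e^{\ell_i(X,v)}g(x_i,v)\,dv
\le\sigma(x_i)+\varepsilon\,a(x_i)\big(\phi(U_i(X))+\omega_N\big)\,.
\end{equation}
Then every probability density $P$ with $H(P|g^{\otimes N})<\infty$ satisfies
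\begin{equation}\label{key}
\EE_P\sum_{i=1}^N\ell_i(X,v_i)\le C\big(H(P|g^{\otimes N})+N\omega_N\big)\,.
\end{equation}
\end{lem}

We postpone the proof to the end of this section and first deduce the theorem.
We begin by checking that the flow exists.

\begin{lem}\label{flow}
For almost every initial point, (\ref{capped}) has a unique solution on $[0,T]$
along which no two positions coincide. The flow is injective and preserves
Lebesgue measure.
\end{lem}

\begin{proof}
Where all positions are distinct, the vector field is locally Lipschitz and
divergence free. So the local flow is unique, injective and measure preserving.
Since accelerations are bounded, a solution can cease to exist at a finite time
$t^*$ only if the distance between two particles tends to zero as $t\to t^*$.

Fix $N$, $A$ and a bounded set of initial points. Up to time $\min\{t^*,T\}$ the
solutions stay in a fixed ball of radius $R$. Let $\delta>0$. If $t^*\le T$,
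choose the integer $k\ge0$ with $k\delta<t^*\le(k+1)\delta$. At time $k\delta$
two particles are then within distance $2R\delta$. The part of the ball where
this happens has volume $O(\delta^d)$, and there are $O(1/\delta)$ values of $k$.
Hence the initial points with $t^*\le T$ have measure $O(\delta^{d-1})$. As
$d\ge2$ and $\delta$ is arbitrary, they form a null set.
\end{proof}

\paragraph{Proof of part (a).}
Put $H(t):=H(P_t|f_t^{\otimes N})$. We may assume $H(0)<\infty$. We apply
Lemma \ref{mainlem} with $g=f_t$, so that $\sigma=\rho_t$ and
$U_i=F_i-E_t(x_i)$. Let
$$w_i(t,X):=\chi_A(F_i(X))-E_t(x_i)\,.$$
If $|U_i|\le1$, then $|F_i|\le A$ and $w_i=U_i$. In all cases $|w_i|\le2A$.
Therefore
\begin{equation}\label{wbound}
|w_i|^2\le4A^2\min\{1,|U_i|^2\}\le8A^2\phi(U_i)\,.
\end{equation}

By Lemma \ref{flow} we have $P_t(Z(t))=P_0(Z(0))$. By (\ref{vlasov}),
$$\frac{d}{dt}\log f_t(z_i(t))=w_i\cdot\nabla_v\log f_t(z_i(t))\,.$$
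It follows that
\begin{equation}\label{entropy}
H(t)=H(0)-\int_0^t\EE_{P_r}\sum_{i=1}^N
w_i(r,X)\cdot\nabla_v\log f_r(z_i)\,dr\,.
\end{equation}
The integral converges absolutely. Indeed, $w_i$ is bounded, $\nabla_v\log f_r$
grows at most linearly, and the first moment of $P_r$ stays bounded because the
accelerations are bounded. In particular $H$ is finite and continuous.

Let $\beta:=1/(2L^2)$ and
$$a(x):=\int e^{\beta|\nabla_v\log f_t(x,v)|}f_t(x,v)\,dv\ \ge\ \rho_t(x)\,.$$
By (\ref{cond}) the integrand is at most $Ce^{-|z|/(2L)}$. So Lemma \ref{mainlem}
applies with an $M$, and hence an $\varepsilon$, independent of $t$. Choose
$$\lambda:=\frac{\beta}{A}\sqrt{\frac\varepsilon8}\,,\qquad
\ell_i(X,v):=-\lambda\,w_i(t,X)\cdot\nabla_v\log f_t(x_i,v)\,.$$
The power series of the exponential shows that $e^y\le1+y+\theta^2e^{r}$
whenever $r\ge0$, $0\le\theta\le1$ and $|y|\le\theta r$. We use this with
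$y=\ell_i$, $r=\beta|\nabla_v\log f_t|$ and $\theta=\lambda|w_i|/\beta\le1$. The
linear term integrates to zero against $f_t(x_i,\cdot)$, since $w_i$ does not
depend on $v$ and $\int\nabla_vf_t\,dv=0$. With (\ref{wbound}) we get
$$\int e^{\ell_i(X,v)}f_t(x_i,v)\,dv
\le\rho_t(x_i)+\frac{\lambda^2|w_i|^2}{\beta^2}\,a(x_i)
\le\rho_t(x_i)+\varepsilon\,a(x_i)\phi(U_i)\,.$$
Thus (\ref{ell}) holds. Dividing (\ref{key}) by $\lambda$ and inserting it in
(\ref{entropy}) gives
\begin{equation}\label{gron}
H(t)\le H(0)+CA\int_0^t\big(H(r)+N\omega_N\big)\,dr\,.
\end{equation}
Gronwall's lemma now yields (\ref{maineq}).

\paragraph{Proof of part (b).}
Keep $g$ and $a$ as above and take
$\ell_i:=\frac\varepsilon4\min\{1,|U_i|^2\}$. Then
$e^{\ell_i}\le1+2\ell_i\le1+\varepsilon\phi(U_i)$ by (\ref{phi1}), so
(\ref{ell}) holds because $a\ge\rho_t$. Consider the function of the initial
point
$$J:=\frac1N\sum_{i=1}^N\int_0^T
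\min\big\{1,|F_i(X(t))-E_t(x_i(t))|^2\big\}\,dt\,.$$
By (\ref{key}) and part (a), every initial density $P_0$ with finite first moment
satisfies
\begin{equation}\label{EJ}
\EE_{P_0}J\le\Lambda\Big(\frac1NH(P_0|f_0^{\otimes N})+\omega_N\Big)\,,
\qquad \Lambda:=e^{CA}\,.
\end{equation}
Here we used $A\ge1$ to absorb constant factors in the exponential.

We turn this into a tail bound by Marton's conditioning argument \cite{Mar}. Let
$p$ be the probability of the event $\{J>\Lambda(\omega_N+s)\}$ under
$f_0^{\otimes N}$. If $p>0$, apply (\ref{EJ}) to $f_0^{\otimes N}$ conditioned on
this event. The conditioned law has finite first moment and relative entropy
$\log(1/p)$. We obtain $s\le N^{-1}\log(1/p)$, that is $p\le e^{-Ns}$.

Finally, $\dot v_i=E_t(x_i)+w_i$ and $E_t$ is $L$-Lipschitz. By Gronwall's lemma
and the Cauchy--Schwarz inequality,
$$\sup_{t\le T}|z_i(t)-\bar z_i(t)|^2\le C\int_0^T|w_i|^2\,dt\,.$$
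Moreover $|F_i|>A$ implies $|U_i|>1$. By (\ref{wbound}), the average in
(\ref{maineq2}) is therefore at most $CA^2J$. This proves (\ref{maineq2}) after
enlarging $C$.

\begin{rmk}\label{newton}
Suppose in addition that $|\nabla_v\log f|\le L$, and that Newton's equations
$\dot v_i=F_i$ have a measure preserving flow on $[0,T]$. Since
$|F_i-\chi_A(F_i)|=(|F_i|-A)_+$, the proof of (\ref{gron}) applies to this flow
with one more term. It gives
$$H(t)\le e^{CAt}\Big(H(0)+N\omega_N
+L\,\EE\sum_{i=1}^N\int_0^t(|F_i|-A)_+\,dr\Big)\,.$$
So chaos propagates for Newton's equations whenever, for one fixed $A$, the mean
impulse per particle due to accelerations above $A$ tends to zero. We cannot
verify this condition in general. An earlier conditional result, which assumes a
bound on the microscopic forces, is due to Kiessling \cite{Kie}.
\end{rmk}

It remains to prove Lemma \ref{mainlem}. Each particle plays two roles in
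$U_1,\dots,U_N$: it is a source of the field, and it is a point at which the
field is evaluated. We separate these roles by revealing the particles one at a
time. The field of the particles already revealed may be very large somewhere,
for instance near a cluster. But the next particle samples that field at an
independent point, so only an integral of the field matters. The following lemma
controls this integral.

Splitting a double sum into two martingales is classical, and it was used in the
relative entropy method in \cite{LLN}. Following a smooth convex functional along
a martingale, as we do now, is in the spirit of \cite{Pin}.

\begin{lem}\label{sources}
Let $\sigma$, $a$ and $M$ be as in Lemma \ref{mainlem}, and let $x_1,\dots,x_N$
be independent with density $\sigma$. For $0\le m\le N$ define
$$\xi_j(x):=K(x-x_j)-K\ast\sigma(x)\,,\quad u_m:=\frac1N\sum_{j\le m}\xi_j\,,
\quad G_m:=N\int\phi(u_m(x))\,a(x)\,dx\,.$$
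Put $\kappa:=\max\{1,M\|K\|\}$ and $\lambda_0:=1/(6\kappa^2)$. Then
$$\EE\,e^{\lambda_0G_m}\le e^{CN\omega_N}\,,$$
where $C$ depends only on $M$ and $\|K\|$.
\end{lem}

\begin{proof}
The assumptions give
\begin{equation}\label{schur}
\sup_x\int|K(x-y)|\sigma(y)\,dy\le\kappa\,,\qquad
\sup_y\int|K(x-y)|a(x)\,dx\le\kappa\,.
\end{equation}
In particular $G_m$ is finite. By (\ref{phi2}),
\begin{equation}\label{step}
G_{m+1}\le G_m+D_{m+1}+4N\int\phi(\xi_{m+1}/N)\,a\,dx\,,\qquad
D_{m+1}:=\int\nabla\phi(u_m)\cdot\xi_{m+1}\,a\,dx\,.
\end{equation}
The function $\xi_{m+1}$ is the sum of $K_1(\cdot-x_{m+1})$ and a function
bounded by $2\kappa$. By (\ref{phi1}) and (\ref{phi3}), for every value of
$x_{m+1}$,
\begin{equation}\label{rest}
N\int\phi(\xi_{m+1}/N)\,a\,dx
\le2M\int\min\Big\{|K_1|,\frac{|K_1|^2}{N}\Big\}\,dx+\frac{4M\kappa^2}{N}
\le C\omega_N\,.
\end{equation}

Now fix $x_1,\dots,x_m$. Then $D_{m+1}=\psi(x_{m+1})-\int\psi\sigma$, where
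$$\psi(y):=\int\nabla\phi(u_m(x))\cdot K(x-y)\,a(x)\,dx\,.$$
Since $|\nabla\phi|\le1$, we have $|\psi|\le\kappa$. The Cauchy--Schwarz
inequality, (\ref{schur}) and (\ref{phi1}) give
$$\int\psi^2\sigma\,dy
\le\kappa\iint|\nabla\phi(u_m(x))|^2\,|K(x-y)|\,a(x)\sigma(y)\,dx\,dy
\le\frac{2\kappa^2}{N}\,G_m\,.$$
So, conditionally on $x_1,\dots,x_m$, the variable $D_{m+1}$ is centred, bounded
by $2\kappa$, and of variance at most $2\kappa^2G_m/N$.

Let $0<\lambda\le1/(2\kappa^2)$. Then $|\lambda D_{m+1}|\le1$. Using
$e^y\le1+y+y^2$ for $|y|\le1$ we find
$$\EE\big[e^{\lambda D_{m+1}}\,\big|\,x_1,\dots,x_m\big]
\le1+\frac{2\kappa^2\lambda^2}{N}G_m\le e^{\lambda G_m/N}\,.$$
Together with (\ref{step}) and (\ref{rest}) this shows
$$\EE\,e^{\lambda G_{m+1}}\le e^{C\omega_N}\,\EE\,e^{\lambda(1+1/N)G_m}\,.$$
We iterate this inequality downwards in $m$, starting from $\lambda=\lambda_0$.
This is allowed since $\lambda_0(1+1/N)^N\le3\lambda_0=1/(2\kappa^2)$. After at
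most $N$ steps we reach $G_0=0$, and the lemma follows.
\end{proof}

\paragraph{Proof of Lemma \ref{mainlem}.}
In this proof $\EE$ is the expectation under $g^{\otimes N}$. Let
$\varepsilon:=\lambda_0/8$ and $b:=a/\sigma$. Split the sources acting on
particle $i$ into earlier and later ones:
$$U_i^-:=\frac1N\sum_{j<i}\xi_j(x_i)=u_{i-1}(x_i)\,,\qquad
U_i^+:=\frac1N\sum_{j>i}\xi_j(x_i)\,.$$
Then $U_i=\frac N{N-1}(U_i^-+U_i^+)$, so
$\phi(U_i)\le8\phi(U_i^-)+8\phi(U_i^+)$ by (\ref{phi3}). Define
$$\Pi^\pm:=\prod_{i=1}^N
\Big(1+\lambda_0\,b(x_i)\big(\phi(U_i^\pm)+\omega_N\big)\Big)\,.$$
Given $X$, the velocities are independent with densities
$g(x_i,\cdot)/\sigma(x_i)$. Hence $Y:=\sum_i\ell_i(X,v_i)$ satisfies, by
(\ref{ell}),
\begin{equation}\label{given}
\EE\big[e^Y\,\big|\,X\big]
\le\prod_{i=1}^N\Big(1+\varepsilon\,b(x_i)\big(\phi(U_i)+\omega_N\big)\Big)
\le\Pi^-\Pi^+\,.
\end{equation}

The $i$-th factor of $\Pi^-$ depends only on $x_1,\dots,x_i$. Its conditional
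expectation given $x_1,\dots,x_{i-1}$ equals
$$1+\lambda_0\int\big(\phi(u_{i-1}(x))+\omega_N\big)a(x)\,dx
\le\exp\Big(\frac{\lambda_0}{N}G_{i-1}+M\omega_N\Big)\,.$$
Integrating successively over $x_N,\dots,x_1$ we obtain
$$\EE\big[\Pi^-e^{-\Gamma}\big]\le e^{MN\omega_N}\,,\qquad
\Gamma:=\frac{\lambda_0}{N}\sum_{m=0}^{N-1}G_m\,.$$
By convexity and Lemma \ref{sources},
$$\EE\,e^{\Gamma}\le\frac1N\sum_{m=0}^{N-1}\EE\,e^{\lambda_0G_m}
\le e^{CN\omega_N}\,.$$
The Cauchy--Schwarz inequality therefore gives
$\EE\,(\Pi^-)^{1/2}\le e^{CN\omega_N}$. Reversing the order of the labels gives
the same bound for $\Pi^+$. By Jensen's inequality, (\ref{given}) and once more
Cauchy--Schwarz,
$$\EE\,e^{Y/4}\le\EE\,(\Pi^-\Pi^+)^{1/4}
\le\Big(\EE\,(\Pi^-)^{1/2}\;\EE\,(\Pi^+)^{1/2}\Big)^{1/2}\le e^{CN\omega_N}\,.$$
Now (\ref{gibbs}), applied to $Y/4$, gives (\ref{key}). This proves the lemma
and completes the proof of Theorem \ref{theo1}.\qed

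\section{Proof of Theorem \ref{theo2}}

We compare the particles with the time discretization of (\ref{vlasov}) which
corresponds to (\ref{leap}). For a function $\psi$ on $\R^{2d}$ and a vector
field $G$ on $\R^d$ let
$$\D\psi(x,v):=\psi(x-\tfrac h2v,v)\,,\quad
\K_G\psi(x,v):=\psi(x,v-hG(x))\,,\quad \rho[\psi]:=\int\psi\,dv\,.$$
Starting from $f^0:=f_0$, define probability densities $f^k$ by
$$E^k:=K\ast\rho[\D f^k]\,,\qquad f^{k+1}:=\D\K_{E^k}\D f^k\,.$$
The convergence of this splitting is well known for the Vlasov--Poisson system,
see for example \cite{CCFM}. We give the proof for our class of forces.

\begin{lem}\label{split}
For all sufficiently small $h$ the functions $f^0,\dots,f^n$ are supported in a
fixed ball, and
$$\max_{k\le n}\|f^k-f_{kh}\|_{C^2}\le Ch^2\,,\qquad
\max_{k<n}\|E^k\|_{C^2}\le C\,.$$
\end{lem}

\begin{proof}
If $\psi$ is supported in a ball of radius $R$, then for every $m$
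\begin{equation}\label{conv}
\|K\ast\rho[\psi]\|_{C^m}\le C_{R,m}\|\psi\|_{C^m}\,.
\end{equation}
In particular all spatial derivatives of $E$ are bounded. Let
$B:=1+\sup_t\|E_t\|_{C^2}$. If $h\le1$ and $\|G\|_{C^2},\|G'\|_{C^2}\le B$, then
by the chain rule $\D$ and $\K_G$ have norm at most $1+Ch$ on $C^2$.
Differentiating $\K_{G'+\theta(G-G')}\psi$ in $\theta$ also gives
\begin{equation}\label{kickdiff}
\|\K_G\psi-\K_{G'}\psi\|_{C^2}\le Ch\,\|G-G'\|_{C^2}\|\psi\|_{C^3}\,.
\end{equation}

We next compute the local error. Fix $k<n$ and let $t_k:=(k+\frac12)h$. For
$|s|\le h/2$ put
$$\tilde f_s(x,v):=f_{t_k+s}(x+sv,v)\,,\qquad
\hat f_s(x,v):=\tilde f_s\big(x,v+sE_{t_k}(x)\big)\,.$$
By (\ref{vlasov}), $\partial_s\hat f_s$ vanishes at $s=0$. Taylor's formula gives
$\hat f_{-h/2}=f_{t_k}+O(h^2)$ and $\hat f_{h/2}=\hat f_{-h/2}+O(h^3)$ in $C^2$,
uniformly in $k$. We have $\tilde f_{-h/2}=\D f_{kh}$,
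$\D\tilde f_{h/2}=f_{(k+1)h}$ and $\rho[\tilde f_s]=\rho[\hat f_s]$. Hence, in
$C^2$,
\begin{equation}\label{local}
K\ast\rho[\D f_{kh}]=E_{t_k}+O(h^2)\,,\qquad
f_{(k+1)h}=\D\K_{E_{t_k}}\D f_{kh}+O(h^3)\,.
\end{equation}

Let $e_k:=\|f^k-f_{kh}\|_{C^2}$, and assume inductively that
$\|E^l\|_{C^2}\le B$ for all $l<k$. Then $f^l$ and $\D f^l$, $l\le k$, are
supported in a ball which depends only on $B$, $T$ and the support of $f_0$. By
(\ref{conv}) and (\ref{local}),
\begin{equation}\label{field}
\|E^l-E_{t_l}\|_{C^2}\le C(e_l+h^2)\qquad(l\le k,\ l<n)\,.
\end{equation}
With (\ref{kickdiff}) and (\ref{local}) this gives $e_{l+1}\le(1+Ch)e_l+Ch^3$ for
$l<k$. Since $e_0=0$, we get $e_k\le Ch^2$ with $C$ independent of $k$. If $k<n$
and $h$ is small, then (\ref{field}) gives $\|E^k\|_{C^2}\le B$. This closes the
induction.
\end{proof}

A close pair can be kicked far outside the support of $f^k$. We therefore add a
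small heavy tail to the reference density. Let $q:=2d+1$ and $\eta:=\omega_N$.
Let $w^0$ be the probability density proportional to $\langle z\rangle^{-q}$, and
define
$$w^{k+1}:=\D\K_{E^k}\D w^k\,,\qquad g^k:=(1-\eta)f^k+\eta\,w^k\,.$$
Then $g^{k+1}=\D\K_{E^k}\D g^k$. The next lemma bounds the effect of a wrong kick
$y$ on this density.

\begin{lem}\label{kick}
Let $k<n$ and $g:=\D g^k$. Put $\sigma:=\rho[g]$, $a(x):=\langle x\rangle^{-d-1}$
and $\theta:=1/(q\log(1/\eta))$. Then $\sigma\le Ca$, and for all $x,y\in\R^d$
$$\int\Big(\frac{g(x,v)}{g(x,v+y)}\Big)^{\theta}g(x,v)\,dv
\le\sigma(x)+Ca(x)\phi(y)\,.$$
\end{lem}

\begin{proof}
We have $\D w^k=w^0\circ\Psi$, where $\Psi$ is a composition of at most $3n$
inverse drifts and kicks. By Lemma \ref{split}, $\Psi$ and $\Psi^{-1}$ are
Lipschitz with constant $(1+Ch)^{3n}\le C$, and $|\Psi(0)|\le C$. Hence $\D w^k$
is comparable to $\langle z\rangle^{-q}$, and $|\nabla\D w^k|\le C\,\D w^k$.

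The function $\D f^k$ is nonnegative, bounded in $C^2$ and supported in a fixed
ball. Like every nonnegative function with bounded second derivatives, it
satisfies $|\nabla\D f^k|^2\le C\,\D f^k$. Altogether
\begin{equation}\label{gbounds}
C^{-1}\eta\langle z\rangle^{-q}\le g\le C\langle z\rangle^{-q}\,,\qquad
|\nabla\sqrt g|^2\le C\langle z\rangle^{-q}\,.
\end{equation}
Since $\int\langle z\rangle^{-q}dv=Ca(x)$, we get $\sigma\le Ca$.

Write $g_y(x,v):=g(x,v+y)$ and $\zeta:=\log(g/g_y)$. By (\ref{gbounds}),
$g/g_y\le C\eta^{-1}\langle y\rangle^q$. As $\eta\le1/3$, we have $q\theta\le1$.
Also $\eta^{-\theta}=e^{1/q}$. Thus
\begin{equation}\label{ratio}
e^{\theta\zeta}\le C\langle y\rangle\,.
\end{equation}
If $|y|>1$, the integral in the lemma is therefore at most
$C|y|\sigma(x)\le Ca(x)\phi(y)$.

Now let $|y|\le1$. We claim that
\begin{equation}\label{elem}
e^{\theta\zeta}-1+\theta(e^{-\zeta}-1)\le C\,(1-e^{-\zeta/2})^2\,.
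\end{equation}
For $|\zeta|\le1$ the left-hand side is at most $C\zeta^2$, since it vanishes to
second order at $\zeta=0$ and $\theta\le1$. For $\zeta>1$ it is at most $C$ by
(\ref{ratio}). For $\zeta<-1$ it is at most $e^{-\zeta}$. In each case
(\ref{elem}) follows.

Multiply (\ref{elem}) by $g$ and integrate over $v$. The term
$\theta\int(g_y-g)\,dv$ vanishes, and with (\ref{gbounds}) we obtain
$$\int e^{\theta\zeta}g\,dv-\sigma(x)\le C\int(\sqrt g-\sqrt{g_y})^2\,dv
\le C|y|^2\int|\nabla_v\sqrt g|^2\,dv\le Ca(x)\phi(y)\,.\qedhere$$
\end{proof}

We now estimate $H_k:=H(P_k|(g^k)^{\otimes N})$. Since $g^0\ge(1-\eta)f_0$,
$$H_0\le-N\log(1-\eta)\le2N\omega_N\,.$$
Each of the three maps in (\ref{leap}) is a shear. So it is a measurable
bijection, and it preserves Lebesgue measure by Fubini's theorem. The two drifts
move the particles and the reference density in the same way, and do not change
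the relative entropy.

Assume $H_k<\infty$, and let $P$ be the law of the particles just before the kick
in step $k$. With $g=\D g^k$ we have $H(P|g^{\otimes N})=H_k$. The kick moves
$(x_i,v_i)$ to $(x_i,v_i+hF_i)$. At that point the new reference density
$\K_{E^k}g$ has the value $g(x_i,v_i+y_i)$, where
$$y_i(X):=h\big(F_i(X)-E^k(x_i)\big)\,.$$
Hence the logarithm of the ratio of the two $N$-particle densities increases by
$\theta^{-1}\sum_i\ell_i(X,v_i)$, with
$$\ell_i(X,v):=\theta\log\frac{g(x_i,v)}{g(x_i,v+y_i(X))}\,.$$

Let us verify (\ref{ell}) for these functions. We have
$$\|K\ast\sigma-E^k\|_\infty
=\eta\,\|K\ast\rho[\D w^k-\D f^k]\|_\infty\le C\omega_N\,.$$
So $y_i=h(U_i+r_i)$ with $|r_i|\le C\omega_N$, and (\ref{phi3}) gives
$\phi(y_i)\le Ch(\phi(U_i)+\omega_N)$. By Lemma \ref{kick},
$$\int e^{\ell_i(X,v)}g(x_i,v)\,dv
\le\sigma(x_i)+Ch\,a(x_i)\big(\phi(U_i)+\omega_N\big)\,.$$
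The bounds on $\sigma$ and $a$ do not depend on $N$, $h$ or $k$. Neither does the
number $\varepsilon$ of Lemma \ref{mainlem}. We choose $n_0$ so large that
Lemma \ref{split} applies and $Ch\le\varepsilon$. Then (\ref{ell}) holds, and
Lemma \ref{mainlem} gives
$$H_{k+1}=H_k+\frac1\theta\,\EE_P\sum_{i=1}^N\ell_i(X,v_i)
\le H_k+C\log(1/\omega_N)\,(H_k+N\omega_N)\,.$$
By induction, and since $\log(1/\omega_N)\ge1$,
\begin{equation}\label{Hk}
\max_{k\le n}H_k\le\big(C\log(1/\omega_N)\big)^n\,N\omega_N\,.
\end{equation}

The law $P_k$ is symmetric, so (\ref{pinsker}) and (\ref{Hk}) bound
$\|P_k^{(j)}-(g^k)^{\otimes j}\|_1$. By Lemma \ref{split},
$$\|(g^k)^{\otimes j}-f_{kh}^{\otimes j}\|_1\le j\,\|g^k-f_{kh}\|_1
\le j\,(2\omega_N+Ch^2)\,.$$
Adding the two bounds proves (\ref{maineq3}).\qed

\section{Proof of Corollary \ref{cor1}}

By Remark \ref{rates} we have $N^{-1}\le\omega_N\le CN^{-1/2}$. We use two known
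facts on the three-dimensional Vlasov--Poisson system, valid for both signs of
the force.
\begin{itemize}
\item If $f_0$ is $C^1$ and decays, together with its gradient, faster than any
power of $|z|$, then there is a global classical solution. It is transported by
its characteristic flow, and $E$ and $\nabla E$ are bounded on $[0,T]\times\R^3$
for every $T$ \cite{LP91,Horst}.
\item If $f_0\in C_c^1$, then the classical solution is global, and it is
compactly supported on $[0,T]\times\R^6$ for every $T$ \cite{Pfa,Sch}.
\end{itemize}

For part (a), write $f_t=f_0\circ\Phi_t^{-1}$, where $\Phi_t$ is the
characteristic flow. Since $E$ and $\nabla E$ are bounded, $\Phi_t$ and
$\Phi_t^{-1}$ are Lipschitz and $1+|\Phi_t^{-1}(z)|$ is comparable to $1+|z|$,
uniformly in $t\le T$. The assumptions on $f_0$ therefore imply (\ref{cond}) for
some $L$. Fix $A\ge1+\sup_t\|E_t\|_\infty$. Theorem \ref{theo1} gives
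$H(P_t|f_t^{\otimes N})\le CN^{1/2}$, where $C$ now depends on $A$. The claim
follows from (\ref{pinsker}).

For part (b), the solution is smooth. Indeed, Schauder's estimates make $E$ one
derivative smoother in $x$ than $\rho$ in H\"older spaces, the characteristic
flow passes this regularity back to $f$ and $\rho$, and time derivatives are
given by the equation. So Theorem \ref{theo2} applies. If
$n\le\log N/(5\log\log N)$ and $N$ is large, then
$$\big(C\log(1/\omega_N)\big)^n\omega_N\le C\,(C\log N)^nN^{-1/2}\le N^{-1/4}\,.$$
Since $h\ge T/\log N$, we have $N^{-1/8}\le h^2$ for large $N$. The claim now
follows from (\ref{maineq3}).\qed

\end{document}
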